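\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\osc}{osc}
\def\F{\mathcal{F}}
\def\X{\mathcal{X}}
\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}

\begin{document}
\title{A contraction proof for ergodic BSDEs\\ driven by Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen and Hu showed that an ergodic backward stochastic differential equation driven by a uniformly ergodic Markov chain on countably many states has an essentially unique bounded Markovian solution, provided its driver is Lipschitz and strictly balanced. We give a short proof under the same hypotheses. Inverting a fraction of the generator turns the equation into a fixed point problem for a strict contraction, and a pathwise maximum principle deals with non-Markovian solutions. No coupling, split chain, change of measure, compactness argument or finite-horizon theory is needed. The proof also shows that the discounted approximations converge uniformly, with an error linear in the discount rate.
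\end{abstract}

\section{Introduction}

In stochastic control with a long-run average cost, one looks for a constant, the optimal cost per unit time, and a function which measures the advantage of one starting point over another (see the survey of Arapostathis et al.\ \cite{ABFGM}). Ergodic backward stochastic differential equations (EBSDEs), introduced by Fuhrman, Hu and Tessitore \cite{FHT} for Brownian noise, describe such pairs, and allow future costs to be assessed nonlinearly.

Cohen and Hu \cite{CH} treat these equations when the noise comes from a continuous-time Markov chain. Their main result \cite[Theorem 6]{CH} is existence and uniqueness.\footnote{Numbered references to \cite{CH} are to the arXiv version of July 2012.} They build discounted solutions from finite-horizon ones, represent them under perturbed rate matrices by Girsanov's theorem, and pass to the limit along a subsequence of discount rates. The difficult step is an ergodicity estimate which holds uniformly over the perturbations, and which they obtain by coupling two copies of a Nummelin split chain. Allan and Cohen \cite{AC} follow the same plan in discrete time. For control problems on finite graphs, Gu\'eant and Manziuk \cite{GM} give an elementary vanishing discount argument, which relies on the number of states being finite. A direct proof is suggested in \cite[Section 4]{CH} for drivers with a small Lipschitz constant, and the Picard scheme of Gobet, Richou and Szpruch \cite{GRS} in the Brownian case contracts under a similar restriction.

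Here we prove the whole theorem by a contraction, with no smallness condition. If $Q$ is the generator, $f$ the driver and $\gamma$ its balance constant, we write the equation $Qv+f(\cdot,v)=\lambda$ as
\[(K-\gamma Q)v=\big[Kv+(1-\gamma)Qv+f(\cdot,v)\big]-\lambda .\]
For a suitable constant $K$, the bracket is $K$-Lipschitz in $v$ for the oscillation seminorm. The resolvent $(K-\gamma Q)^{-1}$ has Lipschitz constant strictly less than $1/K$, because the original chain is uniformly ergodic. Their composition is therefore a contraction, and no perturbed chain has to be studied.

The ingredients are familiar. Contraction of oscillations by Markov operators goes back to Doeblin and Dobrushin (see Gaubert and Qu \cite{GQ}). It is a classical tool for average cost problems, as in Federgruen, Schweitzer and Tijms \cite{FST}, under hypotheses which bear on all the controlled chains; for weighted versions with nonlinear operators, see Shen, Obermayer and Stannat \cite{SOS} and Zhao and Zhao \cite{ZZ}. Adding $Kv$ to both sides is uniformization (Serfozo \cite{Ser}), and expressing ergodicity through a resolvent is standard (Down, Meyn and Tweedie \cite{DMT}). The separation of $\gamma Q$ from the remaining rates already underlies the split chain of \cite{CH}. What we have not seen elsewhere is the combination above, which contracts in one step and uses the ergodicity of the reference chain only.

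Section \ref{sec:disc} reduces the discounted and ergodic BSDEs to a deterministic equation, Section \ref{sec:erg} solves that equation, and Section \ref{sec:EBSDE} deduces the main result, Theorem \ref{thm:main}. Section \ref{sec:ex}, on which the proof does not depend, revisits the perturbation theorem of \cite{CH} and shows that strict balance cannot be relaxed to balance. Section \ref{sec:conc} concludes.

\subsection{BSDEs and EBSDEs on Markov chains}

Let $X$ be an irreducible, time-homogeneous, c\`adl\`ag Markov chain on a finite or countable set $\X$, with any initial law, and let $\{\F_t\}$ be its completed natural filtration. Write $q(x,y)$ for the rate of jumps from $x$ to $y$, with $q(x,x)=0$. The rates are bounded: $\sum_y q(x,y)\le\bar q$ for some $\bar q>0$. For $z:\X\to\bR$, put $\nabla z(x,y)=z(y)-z(x)$ and
\[Qz(x)=\sum_y q(x,y)\nabla z(x,y),\qquad \|z\|_x^2=\sum_y q(x,y)|\nabla z(x,y)|^2 .\]
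The first sum converges absolutely when the second is finite. In the notation of \cite{CH}, $Q=A^*$ and $\|z\|_{X_{t-}}=\|z\|_{M_t}$. We write $\ell^\infty$ for the bounded functions on $\X$, and $\osc z=\sup z-\inf z$.

We use three standard facts about $X$. The last is the compensation formula (see Br\'emaud \cite{Bre}).
\begin{enumerate}[(a)]
\item $\bP(X_t=x)>0$ for all $t>0$ and $x\in\X$.
\item $\bP(X\text{ does not jump in }]t,t+r]\mid\F_t)\ge e^{-\bar q r}$.
\item If $H(y)$, $y\in\X$, are nonnegative predictable processes, then
\[E\Big[\sum_{u:\,X_u\ne X_{u-}}H_u(X_u)\Big]=E\Big[\int_0^\infty\sum_y q(X_{u-},y)H_u(y)\,du\Big].\]
\end{enumerate}

Given a driver $f:\X\times\bR^\X\to\bR$ and parameters $\alpha\ge0$, $\lambda\in\bR$, consider
\begin{equation}\label{eq:bsde}
Y_t=Y_T+\int_t^T\big[f(X_{u-},Z_u)-\alpha Y_{u-}-\lambda\big]du-\int_{]t,T]}Z_u^*dM_u
\end{equation}
for all $0\le t\le T<\infty$. Here $M$ is the martingale part of the chain, so that
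\[\int_{]t,T]}Z_u^*dM_u=\sum_{t<u\le T}\nabla Z_u(X_{u-},X_u)-\int_t^T QZ_u(X_{u-})\,du .\]
A \emph{solution} is an adapted c\`adl\`ag process $Y$ and a predictable $\bR^\X$-valued process $Z$ which satisfy \eqref{eq:bsde}, with $E\int_0^T\|Z_u\|^2_{X_{u-}}du<\infty$ for all $T$. It is \emph{bounded} if $Y$ is uniformly bounded, and \emph{Markovian} if $Y=w(X)$ for a function $w$; by (a), $w\in\ell^\infty$ if it is both. We write $Z\sim_M Z'$ if $\|Z_u-Z'_u\|_{X_{u-}}=0$ holds $d\bP\times du$-a.e.

The \emph{discounted BSDE} is the case $\alpha>0$, $\lambda=0$. The \emph{EBSDE} is the case $\alpha=0$, with $\lambda$ counted among the unknowns.\footnote{The sign of the stochastic integral is that of \cite[(2)]{CH}. The display in \cite[Theorem 6]{CH} has the opposite sign, evidently a misprint.} Setting
\[Fz(x)=Qz(x)+f(x,z),\]
we can rewrite \eqref{eq:bsde} as the pathwise identity
\begin{equation}\label{eq:path}
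Y_T-Y_t=\int_t^T\big[\lambda+\alpha Y_{u-}-FZ_u(X_{u-})\big]du+\sum_{t<u\le T}\nabla Z_u(X_{u-},X_u).
\end{equation}

\section{Discounted BSDEs}\label{sec:disc}

Throughout this section the discount rate $\alpha$ may be zero.

\begin{definition}\label{def:driver}
The driver $f$ is \emph{Lipschitz} if, for some $c\ge0$,
\[|f(x,z)-f(x,z')|\le c\|z-z'\|_x .\]
It is \emph{strictly balanced} if, for some $\gamma\in\,]0,1[$,
\[\frac{f(x,z)-f(x,z')}{\|z-z'\|_x^2}\,\nabla(z-z')(x,y)>-1+\gamma\qquad\text{whenever }q(x,y)>0.\]
Both conditions are imposed for all $x$ and all $z,z'$ with $\|z\|_x,\|z'\|_x<\infty$, and $0/0=0$.
\end{definition}

These are the conditions of \cite{CH}, written state by state. There they are imposed along the paths of $X$, on which every transition with $q(x,y)>0$ occurs with positive probability. Until the end of Section \ref{sec:EBSDE}, we suppose that $f$ satisfies both and that $|f(\cdot,0)|\le C$. We put
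\[K=\bar q+c\sqrt{\bar q}.\]
The first lemma is the linearization which appears in the proof of \cite[Lemma 12]{CH}, together with an upper bound on the resulting rates.

\begin{lemma}\label{lem:lin}
Let $\|z\|_x,\|z'\|_x<\infty$ and $\zeta=z-z'$. There are numbers $b(y)\ge\gamma q(x,y)$, equal to zero when $q(x,y)=0$, such that
\[Fz(x)-Fz'(x)=\sum_y b(y)\nabla\zeta(x,y)\qquad\text{and}\qquad\sum_y b(y)\le K.\]
\end{lemma}
\begin{proof}
Let $\beta=(f(x,z)-f(x,z'))/\|\zeta\|_x^2$ and $b(y)=q(x,y)(1+\beta\nabla\zeta(x,y))$. Strict balance gives $b(y)\ge\gamma q(x,y)$, and
\[\sum_y b(y)\nabla\zeta(x,y)=Q\zeta(x)+\beta\|\zeta\|_x^2=Fz(x)-Fz'(x).\]
By the Cauchy--Schwarz inequality, $\sum_y b(y)\le\bar q+|\beta|\,\|\zeta\|_x\sqrt{\bar q}\le K$.
\end{proof}

In particular, $F$ maps $\ell^\infty$ to itself, and
\begin{equation}\label{eq:Flip}
\|Fz-Fz'\|_\infty\le K\osc(z-z').
\end{equation}
Thus adding a constant to $z$ does not change $Fz$.

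\begin{lemma}\label{lem:markov}
Let $w\in\ell^\infty$ and let $Z$ be predictable. Then $(w(X),Z)$ solves \eqref{eq:bsde} if and only if $Z\sim_M w$ and $Fw=\alpha w+\lambda$.
\end{lemma}
\begin{proof}
The process $Y=w(X)$ moves only by its jumps $\nabla w(X_{u-},X_u)$. So \eqref{eq:path} holds if and only if $\nabla(Z_u-w)(X_{u-},X_u)=0$ at every jump and the integral in \eqref{eq:path} vanishes identically. By (c) with $H_u(y)=|\nabla(Z_u-w)(X_{u-},y)|^2$, the first condition says that $Z\sim_M w$. When it holds, the Lipschitz property gives $FZ_u(X_{u-})=Fw(X_{u-})$ almost everywhere. By (a), the second condition then says that $Fw=\alpha w+\lambda$ at every state.
\end{proof}

For solutions which need not be Markovian we use a maximum principle. Its proof reads the BSDE as an ordinary differential equation between jumps, as do Confortola, Fuhrman and Jacod \cite{CFJ}, and bounds $Z$ through the jumps of $Y$, as in \cite[Lemma 4]{CH}.

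\begin{lemma}\label{lem:max}
Let $(Y,Z)$ and $(Y',Z')$ be bounded solutions of \eqref{eq:bsde} with parameters $(\alpha,\lambda)$ and $(\alpha,\lambda')$. Let $s$ be the least constant such that, almost surely, $Y_t-Y'_t\le s$ for all $t$. Then $\alpha s\le\lambda'-\lambda$.
\end{lemma}
\begin{proof}
Put $D=s-Y+Y'\ge0$, $\zeta=Z-Z'$ and $\delta=\alpha s+\lambda-\lambda'$. At every jump,
\[\nabla\zeta_u(X_{u-},X_u)=D_{u-}-D_u\le D_{u-}.\]
Apply (c) to $H_u(y)=(\nabla\zeta_u(X_{u-},y)-D_{u-})^+$. It shows that, $d\bP\times du$-a.e., $\nabla\zeta_u(X_{u-},y)\le D_{u-}$ for all $y$ with $q(X_{u-},y)>0$. Lemma \ref{lem:lin} then gives $FZ_u(X_{u-})-FZ'_u(X_{u-})\le KD_{u-}$. By \eqref{eq:path}, $D$ is absolutely continuous between the jumps of $X$, with
\[\dot D_u\le(K+\alpha)D_u-\delta\qquad\text{a.e.}\]
Let $\epsilon=\int_0^1e^{-(K+\alpha)r}dr>0$. If $X$ does not jump in $]t,t+1]$, integration yields
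\[0\le e^{-(K+\alpha)}D_{t+1}\le D_t-\epsilon\delta .\]
So on the event $\{D_t<\epsilon\delta\}\in\F_t$, the chain almost surely jumps in $]t,t+1]$. By (b), this event is null. By right-continuity, $Y_t-Y'_t\le s-\epsilon\delta$ for all $t$, almost surely, and the minimality of $s$ gives $\delta\le0$.
\end{proof}

\section{Uniformly ergodic chains}\label{sec:erg}

It remains to solve $Fw=\alpha w+\lambda$. The operator $Q$ is bounded on $\ell^\infty$, and $P_t=e^{tQ}$ is the transition semigroup of $X$.

\begin{definition}\label{def:erg}
The chain is \emph{uniformly ergodic} if, for some probability measure $\pi$ and some $R,\rho>0$,
\[\sum_y|P_t(x,y)-\pi(y)|\le Re^{-\rho t}\qquad\text{for all }x\in\X,\ t\ge0 .\]
\end{definition}

We suppose from now on that this holds, and define
\[\theta=\int_0^\infty Ke^{-Kt}\big(1\wedge Re^{-\gamma\rho t}\big)dt,\qquad \kappa=\frac{\theta}{K(1-\theta)} .\]
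Note that $\theta<1$, since $Ke^{-Kt}$ is a probability density and $Re^{-\gamma\rho t}<1$ for large $t$.

\begin{lemma}\label{lem:res}
For $\alpha\ge0$, the operator $K+\alpha-\gamma Q$ has an inverse $U_\alpha$ on $\ell^\infty$, and
\[\osc(U_\alpha h)\le\frac{\theta}{K}\osc h\qquad\text{for all }h\in\ell^\infty.\]
\end{lemma}
\begin{proof}
Any two rows of $P_t$ are at $\ell^1$ distance at most $2(1\wedge Re^{-\rho t})$. Shifting $h$ by a constant so that $\|h\|_\infty=\frac12\osc h$, we obtain
\begin{equation}\label{eq:Posc}
\osc(P_th)\le(1\wedge Re^{-\rho t})\osc h .
\end{equation}
Insert this in the resolvent formula $U_\alpha=\int_0^\infty e^{-(K+\alpha)t}P_{\gamma t}\,dt$.
\end{proof}

\begin{theorem}\label{thm:fix}
For each $\alpha\ge0$ there is $w_\alpha\in\ell^\infty$, unique up to an additive constant, such that $Fw_\alpha-\alpha w_\alpha$ is constant. Moreover,
\begin{equation}\label{eq:apriori}
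\osc(w_\alpha-z)\le\kappa\osc(Fz-\alpha z)\qquad\text{for all }z\in\ell^\infty .
\end{equation}
\end{theorem}
\begin{proof}
Let $Gz=Fz+(K-\gamma Q)z$. For $z,z'\in\ell^\infty$ and $x\in\X$, take $\zeta$ and $b$ from Lemma \ref{lem:lin}, and put $a(y)=b(y)-\gamma q(x,y)$. Then
\[Gz(x)-Gz'(x)=\Big(K-\sum_y a(y)\Big)\zeta(x)+\sum_y a(y)\zeta(y).\]
The weights on the right are nonnegative and add up to $K$, so this quantity lies between $K\inf\zeta$ and $K\sup\zeta$. Hence
\begin{equation}\label{eq:Gosc}
\osc(Gz-Gz')\le K\osc(z-z').
\end{equation}
By Lemma \ref{lem:res}, the map
\[\Phi z:=U_\alpha Gz=z+U_\alpha(Fz-\alpha z)\]
satisfies $\osc(\Phi z-\Phi z')\le\theta\osc(z-z')$. It is therefore a strict contraction of $\ell^\infty$ modulo constants, which is a Banach space under $\osc$, and has exactly one fixed point there. Both $U_\alpha$ and its inverse take constants to constants. So the class of $z$ is fixed if and only if $Fz-\alpha z$ is constant, which proves the first claim. Finally,
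\[\begin{split}\osc(w_\alpha-z)&\le\osc(\Phi w_\alpha-\Phi z)+\osc(\Phi z-z)\\
&\le\theta\osc(w_\alpha-z)+\frac\theta K\osc(Fz-\alpha z),\end{split}\]
which rearranges to \eqref{eq:apriori}.
\end{proof}

\section{Ergodic BSDEs}\label{sec:EBSDE}

We can now prove the theorem of Cohen and Hu, whose hypotheses are the ones we have been using.

\begin{assumption}\label{ass}
The chain $X$ is irreducible, time-homogeneous and uniformly ergodic, with bounded rates. The driver $f$ is Lipschitz and strictly balanced, with $|f(\cdot,0)|\le C$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, and fix $x_0\in\X$.
\begin{enumerate}[(i)]
\item There are $v\in\ell^\infty$ with $v(x_0)=0$ and $\lambda\in\bR$ such that $(Y,Z,\lambda)=(v(X),v,\lambda)$ solves the EBSDE.
\item Every bounded solution $(Y',Z',\lambda')$ of the EBSDE has $\lambda'=\lambda$. If it is Markovian, then $Y'-Y$ is a deterministic constant and $Z'\sim_M Z$. In particular, the pair $(v,\lambda)$ in (i) is unique.
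\item For $\alpha>0$, the discounted BSDE has exactly one bounded solution, up to $\sim_M$. It has the form $(v^\alpha(X),v^\alpha)$, and
\[\|v^\alpha-v^\alpha(x_0)-v\|_\infty\le2C\kappa^2\alpha,\qquad\|\alpha v^\alpha-\lambda\|_\infty\le2CK\kappa^2\alpha .\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Existence.} Let $v=w_0-w_0(x_0)$, with $w_0$ from Theorem \ref{thm:fix}. Then $Fv$ is a constant $\lambda$, and Lemma \ref{lem:markov} gives (i).

\textbf{Uniqueness.} Lemma \ref{lem:max} with $\alpha=0$, applied to the two solutions in both orders, gives $\lambda'=\lambda$. If $Y'=v'(X)$, then $Z'\sim_M v'$ and $Fv'=\lambda$ by Lemma \ref{lem:markov}. By Theorem \ref{thm:fix}, $v'-v$ is constant, and so also $Z'\sim_M v$.

\textbf{Vanishing discount.} Let $\alpha>0$. Adding a constant $k$ to $w_\alpha$ lowers $Fw_\alpha-\alpha w_\alpha$ by $\alpha k$, so some translate $v^\alpha$ of $w_\alpha$ satisfies $Fv^\alpha=\alpha v^\alpha$. By Lemma \ref{lem:markov}, $(v^\alpha(X),v^\alpha)$ solves the discounted BSDE. Any other bounded solution has the same $Y$, by Lemma \ref{lem:max} in both orders, and then the same $Z$ up to $\sim_M$, by Lemma \ref{lem:markov}.

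Now use \eqref{eq:apriori} twice, first at rate $\alpha$ with $z=v$, and then at rate $0$ with $z=0$:
\[\osc(v^\alpha-v)\le\kappa\osc(\lambda-\alpha v)=\kappa\alpha\osc v\le\kappa^2\alpha\osc f(\cdot,0)\le2C\kappa^2\alpha .\]
This gives the first estimate, since $v^\alpha-v^\alpha(x_0)-v$ vanishes at $x_0$. The second follows from \eqref{eq:Flip}, since $\alpha v^\alpha-\lambda=Fv^\alpha-Fv$.
\end{proof}

In \cite{CH}, the pair $(v,\lambda)$ is defined as a pointwise limit of $(v^\alpha-v^\alpha(x_0),\alpha v^\alpha)$. Part (iii) identifies it with ours, so Theorem \ref{thm:main} contains \cite[Theorem 6]{CH} and adds a uniform rate of convergence. Uniqueness also persists if Markovian solutions are allowed to depend on time.

\begin{corollary}
Suppose a bounded solution of the EBSDE has $Y'_t=v'_t(X_t)$ up to indistinguishability, for deterministic functions $v'_t$. Then $Y'-v(X)$ is a deterministic constant and $Z'\sim_M v$.
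\end{corollary}
\begin{proof}
By (a) and (b), with positive probability $X$ stays at a given state throughout a given compact interval of $]0,\infty[$. Hence, for $t>0$, $v'_t(x)$ is uniformly bounded and, by \eqref{eq:path}, locally absolutely continuous in $t$. Comparing jumps and then drifts as in Lemma \ref{lem:markov}, we find $Z'\sim_M v'$ and $\dot v'_t(x)=\lambda-Fv'_t(x)$ for all $x$ and almost all $t$. By \eqref{eq:Flip}, $t\mapsto v'_t$ is Lipschitz, and then $C^1$, in $\ell^\infty$. The difference $h_t=v'_t-v$ is bounded and solves $\dot h_t=(K-\gamma Q)h_t-(Gv'_t-Gv)$, so variation of constants gives
\[h_t=\int_0^\infty e^{-Kr}P_{\gamma r}(Gv'_{t+r}-Gv)\,dr .\]
By \eqref{eq:Posc} and \eqref{eq:Gosc}, $\sup_{t>0}\osc h_t\le\theta\sup_{t>0}\osc h_t$. Thus $\osc h_t=0$, and $\dot h_t=Fv-Fv'_t=0$. Right-continuity covers $t=0$.
\end{proof}

\begin{remark}
Definition \ref{def:driver} has been used only through the conclusion of Lemma \ref{lem:lin}, which also implies the one consequence of the Lipschitz property needed in Lemma \ref{lem:markov}. The $\gamma$-balanced drivers of Cohen \cite{Coh} satisfy that conclusion by definition, with $K=\bar q/\gamma$. The proof therefore applies to them without change.
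\end{remark}

\section{Applications and Examples}\label{sec:ex}

\subsection{Perturbed rates}

We have not needed the stability of uniform ergodicity under perturbation, which is the subject of \cite[Theorem 5]{CH}. It follows quickly from the same decomposition.

\begin{theorem}\label{thm:pert}
Let $\tilde Q$ be a generator whose rates satisfy $\tilde q\ge\gamma q$ and $\sum_y\tilde q(x,y)\le L$ for all $x$. Choose $\tau>0$ with $Re^{-\gamma\rho\tau}\le\frac12$, and let $\eta=1-\frac12e^{-L\tau}$. Then there is a probability measure $\tilde\pi$ such that
\[\|\mu e^{t\tilde Q}-\tilde\pi\|_1\le2\eta^{\lfloor t/\tau\rfloor}\]
for every initial law $\mu$ and every $t\ge0$.
\end{theorem}
\begin{proof}
The matrix $L+\tilde Q-\gamma Q$ has nonnegative entries, so Duhamel's formula gives $e^{\tau(L+\tilde Q)}\ge P_{\gamma\tau}$ entrywise. Hence $e^{\tau\tilde Q}=e^{-L\tau}P_{\gamma\tau}+(1-e^{-L\tau})S$ for a stochastic matrix $S$. By \eqref{eq:Posc}, $\osc(e^{\tau\tilde Q}h)\le\eta\osc h$. Iterating, and testing against functions with $|h|\le1$, we get $\|(\mu-\nu)e^{t\tilde Q}\|_1\le2\eta^{\lfloor t/\tau\rfloor}$ for all laws $\mu,\nu$. The choice $\nu=\mu e^{r\tilde Q}$ shows that $\mu e^{t\tilde Q}$ is Cauchy in $\ell^1$. Its limit $\tilde\pi$ is invariant, and we take $\nu=\tilde\pi$.
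\end{proof}

\begin{remark}
The statement of \cite[Theorem 5]{CH} has constants which depend on $Q$ and $\gamma$ alone, but some dependence on $L$ is necessary. Let $Q$ be the nearest-neighbour walk on the path $\{1,2,3,4\}$ with unit rates, and form $\tilde Q$ by raising the rates $2\to1$ and $3\to4$ to $n\ge1$. The hypotheses of that theorem hold with $\gamma=\frac12$ for every $n$, and $\tilde\pi=(n,1,1,n)/(2n+2)$. Let $\mu$ be $\tilde\pi$ conditioned on $\{1,2\}$. As $\mu\le2\tilde\pi$, the expected number of jumps $2\to3$ by time $t$ is at most $t/(n+1)$. Hence $\|\mu e^{t\tilde Q}-\tilde\pi\|_1\ge1-2t/(n+1)$, and the convergence is not uniform in $n$. This does not affect the application in \cite{CH}, where Lemma \ref{lem:lin} allows $L=K$.
\end{remark}

\subsection{Balanced drivers}

A driver is called \emph{balanced} if the second condition of Definition \ref{def:driver} holds with $\gamma=0$. The last section of \cite{CH} raises the possibility that this might suffice. With infinitely many states it does not.

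Let $\X=\{0,1,2,\dots\}$, with $q(n,0)=1$ and $q(0,n)=2^{-n}$ for $n\ge1$, and no other transitions. The chain jumps at rate one, alternating between $0$ and independent samples from $\nu=q(0,\cdot)$. Counting jumps shows that Definition \ref{def:erg} holds with $\pi=\frac12(\delta_0+\nu)$, $R=2$ and $\rho=1$. Take $f(0,z)=0$ and
\[f(n,z)=(-1)^n-\Big(1-\frac1n\Big)\big(z(0)-z(n)\big),\qquad n\ge1 .\]
This driver is Lipschitz and balanced, and $|f(\cdot,0)|\le1$. For $v\in\ell^\infty$ we have $Fv(n)=(-1)^n+(v(0)-v(n))/n$, which has no limit as $n\to\infty$ and so is not constant. By Lemma \ref{lem:markov}, which uses only the Lipschitz property, the EBSDE has no bounded Markovian solution.

\section{Conclusions}\label{sec:conc}

Each hypothesis of the theorem has one task. The Lipschitz condition and the bound on the rates provide the constant $K$. Strict balance allows $\gamma Q$ to be removed from $F+K$ without losing monotonicity. Uniform ergodicity makes the normalized resolvent of $\gamma Q$ contract oscillations strictly. The proof is constructive: from any bounded starting function, the iterates of $z\mapsto z+(K-\gamma Q)^{-1}Fz$ converge to $v$ modulo constants, with an error of order $\theta^n$ after $n$ steps. The argument depends on the uniform bounds, and we make no claim about chains with unbounded rates or chains which are only geometrically ergodic.

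\end{document}
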